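\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,enumitem}
\setenumerate[0]{label=(\roman*)}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\amp}{amp}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\IH}{\mathbb H}
\newcommand{\IS}{\mathbb S}
\newcommand{\reg}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\sym}{\mathfrak S}
\newcommand{\cech}{\check{\mathsf C}}
\newtheorem{theorem}{Theorem}[section]
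\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Betti Tables of Secant Varieties of Curves in an Effective Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an effective version of the gonality theorem for secant varieties. If a curve of genus $g\ge2$ is embedded by a line bundle of degree at least $kg(g-1)+2g+1$, where $k\ge1$, then its gonality sequence determines the shape of the Betti table of its $k$-th secant variety. Choe, Kwak, and Park had shown this for sufficiently large degree. For Petri general curves, we compute all graded Betti numbers of the secant variety in the same range. For this second result, the bound is optimal for every $g\ge3$ and every $k\ge1$. We also show that no bound of the form $f(g)+ck$ suffices for the first one.
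\end{abstract}

\maketitle

\section{Introduction}

In 1986, Green and Lazarsfeld \cite{GL} conjectured that the gonality of a curve can be read off from the syzygies of any embedding of large degree. This was proved by Ein and Lazarsfeld \cite{EL}. Later work determined how large the degree has to be: Rathmann \cite{Rat} obtained the bound $4g-3$, and the optimal bound was found by Farkas and Kemeny \cite{FK} for general curves and by Niu and Park \cite{NP} for all curves. Recently, Lee, Li, and Park \cite{LLP} computed the whole Betti table of a general curve of degree at least $4g-3$. In this paper, we treat the corresponding problems for secant varieties.

Let $C$ be a smooth projective curve of genus $g\ge2$ over $\IC$, and let $L$ be a line bundle of degree $d\ge 2g+2k+1$. The $k$-th secant variety $\Sigma_k\subset\IP^{d-g}$ is the closure of the union of the $k$-planes spanned by $k+1$ points of $C$. Its codimension is
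\[e:=d-g-2k-1\,.\]
We write $K_{i,l}(\Sigma_k)$ for the space of $i$-th syzygies of degree $i+l$ of its homogeneous coordinate ring. By a theorem of Ein, Niu, and Park \cite{ENP}, the minimal free resolution has length $e$, and the columns $1\le i\le e-g$ of the Betti table are concentrated in row $k+1$. The last $g$ columns depend on the geometry of $C$. Set
\[
\gamma^q:=\min\{j-q\mid C\text{ carries a }g^q_j\}\,.
\]
This is the gonality sequence of $C$. We have $\gamma^0=0$ and $\gamma^q\le g$, and $\gamma^1+1$ is the gonality. Choe, Kwak, and Park \cite{CKP} proved that, for $d\gg0$,
\begin{equation}\label{eq:shape}
K_{e-p,\,2k+2-q}(\Sigma_k)\neq0\iff p\ge\gamma^q\qquad\text{for all $0\le p\le g-1$, $0\le q\le k+1$.}
\end{equation}
For $k=0$, this contains the gonality conjecture. For $g=2$, Li \cite{Li} computed the Betti table for all $d\ge 2k+5$. For $g\ge3$ and $k\ge1$, we know of no earlier explicit bound on $d$ for the full statement \eqref{eq:shape}. Effective results on secant varieties in other directions can be found in \cite{CP}; see also \cite{Lac}. Our first result provides such a bound. Its proof does not use the asymptotic statement.

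\begin{theorem}[Propositions \ref{prop:vanish} \& \ref{prop:nonvanish}]\label{thm:shape}
Let $k\ge1$. Then \eqref{eq:shape} holds for every curve $C$ and every line bundle $L$ of degree
\[
d\ge d_0:=kg(g-1)+2g+1\,.
\]
\end{theorem}

For the linear strand, which is the part considered in the generalised gonality conjecture of Choe and Kwak \cite{CK}, there is a second bound. It is much smaller for large $k$.

\begin{theorem}\label{thm:strand}
If $d\ge(2g-1)\gamma^{k+1}+3g+2k$, in particular if $d\ge 2g^2+2g+2k$, then
\[
K_{i,k+1}(\Sigma_k)\neq0\quad\iff\quad 1\le i\le e-\gamma^{k+1}\,.
\]
\end{theorem}

Next, we turn to the values of the Betti numbers. For $k\ge1$, complete Betti tables were known in genus at most two \cite{GH,Li}, and the asymptotic behaviour in higher genus is described in \cite{Tay}. Given $0\le p\le g-1$ and $0\le q\le k+1$, set $j=p+q$, $n=k+2-q$, and
\[
\Phi_{p,q}(z_1,\dots,z_j):=\prod_{a=1}^j(1-z_a)^g\cdot\sum_\lambda\dim(\IS_{\lambda^+}\IC^g)\,s_\lambda(z_1,\dots,z_j)\,.
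\]
Here, $\IS$ and $s$ denote Schur functors and Schur polynomials. The sum is over all partitions $\lambda=(\lambda_1\ge\dots\ge\lambda_{g-1}\ge0)$ having exactly $p$ parts of size at least $n$, and
\[
\lambda^+:=(\lambda_1,\dots,\lambda_p,\,n,\,\lambda_{p+1}+1,\dots,\lambda_{g-1}+1)\,.
\]
We will see that $\Phi_{p,q}$ is a symmetric polynomial. Let $T$ be the tangent bundle of the symmetric product $C^{(j)}$. Expanding $\Phi_{p,q}$ in Schur polynomials and replacing $s_\mu$ by $\IS_\mu T$ gives a virtual bundle $\Phi_{p,q}(T)$. Finally, let $L^{[j]}$ be the tautological bundle on $C^{(j)}$ associated to $L$.

\begin{theorem}\label{thm:betti}
Let $C$ be Petri general, $k\ge1$, and $d\ge d_0$. Then, for all $p$ and $q$ as above,
\[
\dim K_{e-p,\,2k+2-q}(\Sigma_k)=\chi\bigl(C^{(j)},\,\det L^{[j]}\otimes\omega_{C^{(j)}}\otimes\Phi_{p,q}(T)\bigr)\,.
\]
The right side is a polynomial in $d$ which depends only on $g$, $k$, $p$, and $q$.
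\end{theorem}

This determines the whole Betti table; see Remark \ref{rem:RR}. In view of the case $k=0$, one might expect that a bound which is linear in $g$ and $k$ is enough for Theorems \ref{thm:shape} and \ref{thm:betti}. It turns out that this is false for both.

\begin{theorem}\label{thm:sharp}
Let $g\ge3$ and $k\ge1$.
\begin{enumerate}
\item For every non-hyperelliptic curve $C$, the number $\dim K_{e-g+1,2k+2}(\Sigma_k)$ is not constant as $L$ varies in $\Pic^{d_0-1}(C)$. If $g=3$, then \eqref{eq:shape} fails for some $L$ of degree $d_0-1$.
\item Let $C$ have maximal gonality. If \eqref{eq:shape} holds for all $L$ of degree at least $d_1$, where $d_1\ge2g+2k+1$, then $d_1\ge(k+1)g-2g^2$.
\end{enumerate}
\end{theorem}

Hence, the bound $d_0$ is optimal in Theorem \ref{thm:betti} for all $g\ge3$ and $k\ge1$, and it is optimal in Theorem \ref{thm:shape} for $g=3$. For $g\ge4$, we do not determine the best bound in Theorem \ref{thm:shape}. Our results place its rate of growth in $k$ between $g$ and $g(g-1)$.

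Let us describe the proofs. In Section \ref{sect:hyper}, we identify the syzygies of $\Sigma_k$ with the hypercohomology of a complex of vector bundles on $C^{(j)}$. For $k=0$, this is the method of Voisin \cite{Voi} and Ein--Lazarsfeld \cite{EL}. For secant varieties, the passage through the canonical module to $C^{(j)}$ goes back to \cite{CKP}. The main technical result is Proposition \ref{prop:main}. There, we replace the truncations of our complex by complexes built from the Raicu--Weyman resolutions \cite{RW} of determinantal thickenings. This extends the use of Buchsbaum--Rim type complexes in \cite{Ago,LLP}. We then bound the cohomology of the terms by pulling back to $C^j$ and reducing to sheaves supported on diagonals, as is done for tautological bundles in \cite{Sca,Kru}. The theorems are deduced in Sections \ref{sect:arbitrary}, \ref{sect:petri}, and \ref{sect:sharp}.

\section{Preliminaries}

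\subsection{Notation and conventions}

We keep the notation of the introduction. In particular, we always assume $d\ge2g+2k+1$. We set
\[
m:=k+1\,,\quad\omega:=\omega_C\,,\quad W:=H^0(\omega)\,,\quad V:=H^0(L)\,,\quad[j]:=\{1,\dots,j\}\,.
\]
Numerical equivalence is denoted by $\equiv$. Restrictions and tensor products of complexes are derived.

For a bounded complex $\cF$ of coherent sheaves on a smooth projective variety, the \emph{amplitude} $\amp(\cF)$ is the largest $i$ with $\IH^i(\cF)\neq0$. Upper bounds for the amplitude pass to direct summands and to extensions. Let $f\colon Z\times Z'\to Z'$ be a projection, and assume that the restriction of $\cF$ to every fibre has amplitude at most $c$. Then $R^if_*\cF=0$ for $i>c$ by base change. Hence, the Leray spectral sequence gives
\begin{equation}\label{eq:Leray}
\amp(\cF)\le c+\dim f(\operatorname{supp}\cF)\,.
\end{equation}

\subsection{Tautological bundles}\label{subsect:taut}

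Let $\pi\colon C^j\to C^{(j)}$ be the quotient morphism, and let $\Delta_{ab}\subset C^j$ be the pairwise diagonals. For a line bundle $B$ on $C$, the \emph{tautological bundle} $B^{[j]}$ has the fibre $H^0(B_{\mid\xi})$ over $\xi\in C^{(j)}$. We write $S_B$ for the descent of $B^{\boxtimes j}$ to $C^{(j)}$, and $N_B:=\det B^{[j]}$. Then $N_B=S_B(-\delta)$, where $\pi^*\delta=\sum_{a<b}\Delta_{ab}$ and $2\delta$ is the class of the locus of non-reduced divisors. The cohomology of $S_B$ and of $N_B$ is the $j$-th graded symmetric and exterior power of $H^*(B)$, respectively.

Let $x$ be the class of the divisor $y+C^{(j-1)}$ for $y\in C$, and let $\theta$ be the pull-back of the theta class from the Jacobian. Then
\begin{equation}\label{eq:class}
N_B\equiv\theta+(\deg B-g+1-j)x\,.
\end{equation}
On the small diagonal, $x$ has degree $j$ and $\theta$ has degree $j^2g$. The cotangent bundle of $C^{(j)}$ is $\Omega=T^\vee=\omega^{[j]}$. By Riemann--Roch, the evaluation map
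\[
\ev\colon W\otimes\reg\to\Omega
\]
has rank $j-\dim|\xi|$ at $\xi$. For these facts, see \cite{ACGH} and \cite[Sect.\ 3]{ENP}.

Let $\sigma\colon C^{(j-h)}\times C^{(h)}\to C^{(j)}$ be the addition map. By \cite[Sect.\ 3]{Kru}, we have
\begin{equation}\label{eq:wedge}
\wedge^h\Omega\cong\sigma_*(\reg\boxtimes N_\omega)\,,\quad\text{a direct summand of }\pi_*(\reg^{\boxtimes j-h}\boxtimes\omega^{\boxtimes h})\,.
\end{equation}
Over a reduced divisor, the isomorphism is the decomposition of $\wedge^h\Omega$ according to the subdivisors of degree $h$.

Forgetting the points one at a time gives a filtration of $\pi^*T$ with quotients
\[
T_a:=\pr_a^*\omega^{-1}\Bigl(\sum_{b<a}\Delta_{ab}\Bigr)\,,\qquad a\in[j]\,.
\]
Hence, for a partition $\alpha$, the bundle $\pi^*\IS_\alpha T$ has a filtration whose quotients are the line bundles $T^\nu:=\bigotimes_aT_a^{\nu_a}$, where $\nu\in\mathbb Z_{\ge0}^j$ runs through the weights of $\IS_\alpha\IC^j$.

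\subsection{Secant varieties}

We need the following results of \cite[Thm.\ 1.2, Sect.\ 3, Thm.\ 5.2]{ENP}.

\begin{theorem}[Ein--Niu--Park]\label{thm:ENP}
Let $d\ge2g+2k+1$.
\begin{enumerate}
\item The variety $\Sigma_k$ is normal and arithmetically Cohen--Macaulay of dimension $2k+1$. We have $K_{i,l}(\Sigma_k)=0$ for $i\le e-g$ and $l\ge k+2$.
\item Let $k\ge1$, and let $b\colon B\to\Sigma_k$ be the natural map from the projective bundle $B$ of one-dimensional quotients of $L^{[k+1]}$. The reduced preimage $Z$ of $\Sigma_{k-1}$ is a divisor with $\reg(Z)\cong\reg_B(k+1)\otimes S_L^{-1}(2\delta)$, and $Rb_*\reg(-Z)$ is the ideal sheaf of $\Sigma_{k-1}$ in $\Sigma_k$.
\end{enumerate}
\end{theorem}

No hypersurface of degree at most $k+1$ contains $\Sigma_k$. So part (i) shows that, for $1\le i\le e-g$, we have $K_{i,l}(\Sigma_k)\neq0$ exactly for $l=k+1$.

For $1\le i\le m$, let $M_i:=\bigoplus_lH^0(\omega_{\Sigma_{i-1}}(l))$ be the canonical module of $\Sigma_{i-1}$, and set $M_0:=\IC$. These are graded $\Sym V$-modules. Dualising the minimal free resolution of $\Sigma_k$ gives
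\begin{equation}\label{eq:duality}
K_{e-p,\,2m-q}(\Sigma_k)^\vee\cong K_{p,q}(M_m)\,.
\end{equation}

\begin{lemma}\label{lem:canonical}
For $1\le i\le m$, the graded module $H^c(C^{(i)},\Sym L^{[i]}\otimes S_\omega)$ is isomorphic to $M_i$ for $c=0$ and to $M_{i-1}$ for $c=1$. It vanishes for $c\ge2$.
\end{lemma}

\begin{proof}
The case $i=1$ is clear. For $i\ge2$, we apply Theorem \ref{thm:ENP} to $\Sigma_{i-1}$. We have $\omega_B\cong\reg_B(-i)\otimes N_L\otimes N_\omega$, so $\omega_B(Z)$ is the pull-back of $S_\omega$. Let $\mathcal I$ be the ideal sheaf of $\Sigma_{i-2}$ in $\Sigma_{i-1}$. Serre duality gives
\[
H^c(B,S_\omega\otimes\reg_B(l))\cong H^{2i-1-c}(\mathcal I(-l))^\vee\,.
\]
For $c=0$, the right side is $(M_i)_l$, which therefore vanishes for $l<0$. For $l\ge0$, the left side is $H^c(\Sym^lL^{[i]}\otimes S_\omega)$. Since both secant varieties are arithmetically Cohen--Macaulay, the right side is then $H^{2i-3}(\reg_{\Sigma_{i-2}}(-l))^\vee=(M_{i-1})_l$ for $c=1$, and zero for $c\ge2$.
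\end{proof}

\subsection{Determinantal thickenings and Bott's theorem}

Let $F$ and $G$ be vector spaces of dimension at least $a\ge1$, and let $n\ge1$. Recall the Cauchy decomposition $\Sym(F\otimes G)=\bigoplus_\lambda\IS_\lambda F\otimes\IS_\lambda G$. The summands with $\lambda_a\ge n$ form an ideal $I_{a\times n}$, whose zero set consists of the matrices of rank less than $a$; see \cite{DEP}. We use the following part of \cite[Thm.\ 3.1]{RW}.

\begin{theorem}[Raicu--Weyman]\label{thm:RW}
Let $\IS_\alpha F\otimes\IS_\beta G$ occur in $\operatorname{Tor}_i(I_{a\times n},\IC)$. Then there are integers $u,v\ge0$ with $u^2+2u+v\le i$ such that each of $\alpha$ and $\beta$ is obtained by adding $v$ boxes to the rectangle with $a+u$ rows and $n+u$ columns.
\end{theorem}

Let $\IP=|\omega|$ be the space of lines in $W$, and let $\cQ=W\otimes\reg/\reg(-1)$. For a partition $\beta=(\beta_1,\dots,\beta_{g-1})$ and $c\in\mathbb Z$, Bott's theorem \cite[Ch.\ 4]{Wey} says the following. If $\beta_a-a=c$ for some $a$, then $\IS_\beta\cQ(-g-c)$ has no cohomology. Otherwise, let $i$ be the number of indices $a$ with $\beta_a-a>c$. Then the only cohomology is
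\begin{equation}\label{eq:Bott}
H^{g-1-i}\bigl(\IP,\IS_\beta\cQ(-g-c)\bigr)\cong\IS_{(\beta_1,\dots,\beta_i,\,c+i+1,\,\beta_{i+1}+1,\dots,\beta_{g-1}+1)}W\,.
\end{equation}

\section{Syzygies of secant varieties as hypercohomology}\label{sect:hyper}

On $C^{(j)}$, we consider the $m$-th symmetric power of the two-term complex given by $\ev$. This is the complex
\[
\cC:=\bigl[\Sym^mW\otimes\reg\to\Sym^{m-1}W\otimes\Omega\to\dots\to W\otimes\wedge^{m-1}\Omega\to\wedge^m\Omega\bigr]\,,
\]
placed in degrees $0,\dots,m$.

\begin{prop}\label{prop:hyper}
For $p,q\ge0$ and $j=p+q$, we have
\[
K_{e-p,\,2m-q}(\Sigma_k)^\vee\cong\IH^q(C^{(j)},N_L\otimes\cC)\,.
\]
\end{prop}

\begin{proof}
We first set up a functor which cancels the term $M_{i-1}$ in Lemma \ref{lem:canonical}. Cover $C$ by two affine open sets. We write $\cech$ for the associated \v Cech complex, and also for the iterated \v Cech complex on a power of $C$. Let $\tr\colon\cech^1(\omega)\to H^1(\omega)=\IC$ be the projection.

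A \emph{system} over a variety $X$ is an $\sym_m$-equivariant family $F=(F_I)_{I\subset[m]}$ of locally free sheaves $F_I$ on $C^I\times X$, together with compatible maps $F_I\to\pr^*F_{I'}$ for $I'\subset I$. For $a\in I$, the map $F_I\to\pr^*F_{I\setminus a}$ followed by $\tr$ in the $a$-th variable gives a map
\[
\tr_a\colon\cech(\omega^{\boxtimes I}\otimes F_I)\to\cech(\omega^{\boxtimes I\setminus a}\otimes F_{I\setminus a})[-1]
\]
of complexes of sheaves on $X$. We set
\[
\mathsf R(F):=\Bigl(\bigoplus_{I\subset[m]}\cech(\omega^{\boxtimes I}\otimes F_I)[-2(m-|I|)]\Bigr)^{\sym_m}.
\]
The differential is the sum of the \v Cech differential and the maps $\tr_a$. All signs, including those of the group action, follow the Koszul rule. The functor $\mathsf R$ is exact.

Consider first the system $F_I=\Sym L^{[I]}$ over a point, where $L^{[I]}$ is the pull-back of $L^{[|I|]}$ to $C^I$. The filtration of $\mathsf R(F)$ by $|I|$ has the quotients
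\[
R\Gamma(C^{(i)},\Sym L^{[i]}\otimes S_\omega)[-2(m-i)]\,,\qquad0\le i\le m\,.
\]
By Lemma \ref{lem:canonical}, the connecting map from the $H^1$ on $C^{(i)}$ to the $H^0$ on $C^{(i-1)}$ is a graded endomorphism of $M_{i-1}$. In degree zero, it is the trace $\Sym^{i-1}W\otimes H^1(\omega)\to\Sym^{i-1}W$ up to a non-zero factor, so it does not vanish. As $M_{i-1}$ is torsion free of rank one over a domain, the endomorphism is injective, hence bijective. Thus $\mathsf R(F)$ is quasi-isomorphic to $M_m$ as a complex of graded $\Sym V$-modules.

The map $V\otimes\reg\to L^{[I]}$ is surjective. Let $U_I$ be its kernel. The Koszul complex
\[
\wedge^jV\otimes\reg\to\wedge^{j-1}V\otimes L^{[I]}\to\dots\to\Sym^jL^{[I]}
\]
is a right resolution of $\wedge^jU_I$. Applying $\mathsf R$ gives $K_{j-q,q}(M_m)\cong H^q(\mathsf R(\wedge^jU_\bullet))$.

Now, let $\Xi\subset C\times C^{(j)}$ be the universal divisor, and let $\Xi_I\subset C^I\times C^{(j)}$ be the sum of its $|I|$ pull-backs. Over $(y_a)\in C^I$, the line bundle $N_L(-\Xi_I)$ restricts to $N_{L(-\sum y_a)}$, and $L(-\sum y_a)$ is non-special. Hence the derived push-forward of $N_L(-\Xi_I)$ to $C^I$ is the subbundle $\wedge^jU_I$ of $\wedge^jV\otimes\reg$. It follows that
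\[
\mathsf R(\wedge^jU_\bullet)\simeq R\Gamma\bigl(C^{(j)},N_L\otimes\mathsf R(\reg(-\Xi_\bullet))\bigr)\,.
\]
By construction, $\mathsf R(\reg(-\Xi_\bullet))$ is the $m$-th symmetric power of the complex of flat sheaves
\[
\cN=\bigl[\cech^0(\omega(-\Xi))\to\cech^1(\omega(-\Xi))\xrightarrow{\tr}\reg\bigr]\,.
\]
The same complex with $\omega$ in place of $\omega(-\Xi)$ resolves $W\otimes\reg$. So the sequence $0\to\omega(-\Xi)\to\omega\to\omega_{\mid\Xi}\to0$ shows that $\cN\simeq[W\otimes\reg\to\Omega]$. In characteristic zero, this implies $\Sym^m\cN\simeq\cC$. We conclude by \eqref{eq:duality}.
\end{proof}

\section{A vanishing theorem on symmetric products}

\subsection{Filtrations by polydiagonals}

A partition $P$ of the set $[j]$ into \emph{blocks} defines the \emph{polydiagonal} $C^P\subset C^j$, on which the coordinates within each block agree. A \emph{face} is a subvariety $C^{P'}\subset C^P$ obtained by fixing the coordinates of the blocks outside a subset $P'\subset P$. We write $x_I$ for the class of a fibre of the projection to the factor $I$, so that $x$ pulls back to $\sum_I|I|x_I$. Filtrations like the following one also appear in the work of Feigin and Stoyanovsky \cite{FS}.

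\begin{lemma}\label{lem:filter}
Let $\cA=(A_1\boxtimes\dots\boxtimes A_j)(\sum_{a<b}c_{ab}\Delta_{ab})$ with line bundles $A_a$ and integers $c_{ab}\ge0$. Then $\cA$ has a finite filtration whose quotients are line bundles $\boxtimes_{I\in P}A_I$ on polydiagonals $C^P$, where
\[
A_I=\bigotimes_{a\in I}A_a\otimes\omega^{-c_I}\quad,\quad0\le c_I\le\sum_{a<b\text{ in }I}c_{ab}\,.
\]
If all $c_{ab}$ are positive, the top quotient can be taken to be the restriction of $\cA$ to the small diagonal.
\end{lemma}

\begin{proof}
If all $c_{ab}$ vanish, there is nothing to show. If $c_{ab}>0$, consider
\[
0\to\cA(-\Delta_{ab})\to\cA\to\cA_{\mid\Delta_{ab}}\to0\,.
\]
The last term is a line bundle of the same form on $\Delta_{ab}\cong C^{j-1}$. The merged factor carries $A_a\otimes A_b\otimes\omega^{-c_{ab}}$, and its diagonal with the $l$-th factor has the coefficient $c_{al}+c_{bl}$. Both assertions follow by induction on $j$ and on $\sum c_{ab}$.
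\end{proof}

For $\cA=T^\nu$ and a block $I=\{a_1<\dots<a_s\}$, this gives $\deg A_I\ge-(2g-2)\sum_ll\,\nu_{a_l}$. In particular,
\begin{equation}\label{eq:cost}
\deg A_I\ge-s(s+1)(g-1)\max_{a\in I}\nu_a\qquad\text{and}\qquad\deg A_I\ge-s(2g-2)\sum_{a\in I}\nu_a\,.
\end{equation}

\begin{lemma}\label{lem:good}
Let $\cA\equiv\theta+\sum_{I\in P'}d_Ix_I$ be a line bundle on a face $C^{P'}\subset C^j$. Call a block $I$ \emph{good} if $d_I>2g-2$, or if $d_I=2g-2$ and $j\le g$. Then $\amp(\cA)$ is at most the number of blocks which are not good.
\end{lemma}

\begin{proof}
By \eqref{eq:Leray}, we can fix the coordinates of the blocks which are not good. So assume that all blocks are good. If $j>g$, then $\cA\otimes\omega_{C^{P'}}^{-1}$ is ample. If $j\le g$, the map $(y_I)\mapsto\sum|I|y_I$ to the Jacobian is generically finite onto its image. Hence $\theta$ is nef and big, and so is $\cA\otimes\omega_{C^{P'}}^{-1}$. Kawamata--Viehweg vanishing applies in both cases.
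\end{proof}

The number $d_0$ enters through the following inequalities. We set
\[
\varphi(s,w,t):=s\bigl(d-2g+1-t-w(s+1)(g-1)\bigr)\,.
\]

\begin{lemma}\label{lem:numerics}
Let $k\ge1$ and $d\ge d_0$. Then $\varphi(s,w,t)\ge2g-2+|t|$ in each of the following cases:
\begin{enumerate}
\item $1\le s\le g-1$, $t\le0$, and $w\le k$,
\item $1\le s\le g-1$, $t\ge0$, and $w\le k-t$,
\item $1\le s\le g-2$, $0\le t\le k-1$, and $w\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $c=(g-1)(g-1-s)$, so that $\varphi(s,k,t)\ge s(kc+2-t)$. We have $s(c+2)\ge2g-2$. Indeed, this is an equality for $s=g-1$, and for $s\le g-2$ we have $s(c+2)\ge(g-1)(g-2)+2\ge2g-2$. This gives (i). It also gives (ii), since $(s+1)(g-1)\ge2$. In case (iii), we have $c\ge2$, hence $kc-t\ge c+t$.
\end{proof}

\subsection{A substitute for the truncations of $\cC$}\label{subsect:subst}

Fix $0\le p\le g-1$ and $0\le q\le m$. Set $j:=p+q$ and $n:=m+1-q$. Let
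\[
Y=\{(\xi,[w])\mid w_{\mid\xi}=0\}\subset C^{(j)}\times\IP
\]
be the zero scheme of $\reg(-1)\to\Omega$, and let $\rho\colon Y\to C^{(j)}$ be the projection. The scheme $Y$ is finite over $\IP$, and it is empty if $j>2g-2$. Hence $\reg_Y$ is resolved by the Koszul complex with terms $\wedge^hT\boxtimes\reg(-h)$. For a partition $\beta$ with at most $g-1$ parts, we set
\[
\cG_\beta:=R\rho_*\bigl(\IS_\beta\cQ(j-g-m)_{\mid Y}\bigr)\otimes N_\omega[g-1-j]\,.
\]

\begin{lemma}\label{lem:G}
\begin{enumerate}
\item We have $\cG_\emptyset\cong\cC$.
\item If $\beta_{p+1}\ge n$, then $\cG_\beta$ is an iterated extension of objects $\wedge^l\Omega[-c]$ with $c\le q-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $h$-th term of the Koszul complex contributes
\[
\wedge^{j-h}\Omega\otimes H^b\bigl(\IP,\IS_\beta\cQ(-g-c_h)\bigr)\quad,\quad c_h:=m-j+h=n-p-1+h\,,
\]
to $\cG_\beta$ in degree $b-h-g+1+j$. Note that $c_h\ge-(g-1)$. So, for $\beta=\emptyset$, only $b=g-1$ occurs, and we get $\wedge^{j-h}\Omega\otimes\Sym^{m-j+h}W$ in degree $j-h$. The Koszul differential induces the differential of $\cC$. This proves (i).

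If $\beta_{p+1}\ge n$, then $\beta_a-a\ge c_h$ for all $a\le p+1-h$. By \eqref{eq:Bott}, only $b\le g-2-p+h$ can occur. The corresponding degree is at most $j-p-1=q-1$.
\end{proof}

Now, assume that $p\le g-2$ and $q\ge1$. On $Y$, the map $\ev$ factors through a map $\cQ\to\Omega$ of the same rank, which we regard as a map $T\otimes\cQ\to\reg_Y$. Substituting it into the equivariant minimal free resolution of $I_{(p+1)\times n}$, we get a complex $\cF_\bullet$ of vector bundles on $Y$ with an augmentation $\cF_\bullet\to\reg_Y$. The augmentation is a quasi-isomorphism wherever $\ev$ has rank at least $p+1$. We set
\[
\cT_{p,q}:=R\rho_*\bigl(\cF_\bullet(j-g-m)\bigr)\otimes N_\omega[g-1-j]\,.
\]

\subsection{The amplitude of $\cT_{p,q}$}

\begin{prop}\label{prop:main}
Let $C$ be any curve, $0\le p\le g-2$, and $1\le q\le m$. Assume that one of the following holds:
\begin{enumerate}[label=(\alph*)]
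\item $d\ge(2g-2)\bigl(n(p+1)+1\bigr)+g+j$,
\item $k\ge1$ and $d\ge d_0$.
\end{enumerate}
Then $\amp(N_L\otimes\cT_{p,q})\le q-1$.
\end{prop}

\begin{proof}
We can assume that $Y\neq\emptyset$, so $t:=j-g\le g-2$. Let $\IS_\alpha T\otimes\IS_\beta\cQ$ be a summand of $\cF_i$, and let $u$ and $v$ be as in Theorem \ref{thm:RW}. As $\alpha$ has at most $j$ rows, we have $u\le q-1$. It suffices to prove
\begin{equation}\label{eq:goal}
\amp(N_L\otimes\IS_\alpha T\otimes\cG_\beta)\le q-1+i\,.
\end{equation}
By Lemma \ref{lem:G}(ii), \eqref{eq:wedge}, and the projection formula, this holds as soon as
\begin{equation}\label{eq:goal2}
\amp\bigl(\pi^*(N_L\otimes\IS_\alpha T)\otimes(\reg^{\boxtimes j-h}\boxtimes\omega^{\boxtimes h})\bigr)\le i\qquad\text{for all }h\,.
\end{equation}
We filter $\pi^*\IS_\alpha T$ by the line bundles $T^\nu$ and apply Lemma \ref{lem:filter} to each of them. By \eqref{eq:class} and \eqref{eq:cost}, the bundle in \eqref{eq:goal2} is then filtered by line bundles of class $\theta+\sum d_Ix_I$ on polydiagonals, where a block $I$ of size $s$ satisfies
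\begin{equation}\label{eq:dI}
d_I\ge\varphi\bigl(s,\max_{a\in I}\nu_a,t\bigr)\qquad\text{and}\qquad d_I\ge s\Bigl(d-g+1-j-(2g-2)\sum_{a\in I}\nu_a\Bigr)\,.
\end{equation}

Assume (a), and set $N=n(p+1)$. Since $n+p+1\le N+1$, we have
\[
\sum_a\nu_a=|\alpha|=N+u(n+p+1)+u^2+v\le N(1+2u+u^2+v)\le N(i+1)\,.
\]
By the second inequality of \eqref{eq:dI}, every block with $\sum_{a\in I}\nu_a\le N$ is good. There are at most $i$ other blocks, so Lemma \ref{lem:good} gives \eqref{eq:goal2}.

From now on, assume (b). The sum of any $c$ entries of a weight $\nu$ of $\IS_\alpha$ is at most $\alpha_1+\dots+\alpha_c\le c(n+u)+v$. Hence at most $v$ entries of $\nu$ exceed $n+u$. Let $\ell$ be the number of rows of $\alpha$, and let $\alpha^-$ be $\alpha$ with its first column removed. In the same way, at most $v$ entries of a weight of $\IS_{\alpha^-}$ exceed $n+u-1$. In either situation, we call a block \emph{heavy} if it contains the index of such an entry, and \emph{light} otherwise. There are at most $v$ heavy blocks. Note also that $p\le g-2$ gives
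\begin{equation}\label{eq:nt}
1\le n\le k-t\,.
\end{equation}
We distinguish three cases.

\emph{Case 1: $u=q-1$.} Then $\ell=j$ and $n+u-1=k$, and we have
\[
N_L\otimes\IS_\alpha T\cong S_{L\otimes\omega^{-1}}\otimes\IS_{\alpha^-}T\,.
\]
Using the weights of $\IS_{\alpha^-}$, we see that the bundle in \eqref{eq:goal2} is filtered by box products of line bundles on polydiagonals. The factor of a light block of size $s\le g-1$ has degree at least $\varphi(s,k,-1)>2g-2$. If $j\le g-1$, the K\"unneth formula bounds the amplitude by $v\le i$. If $j\ge g$, there is at most one block of size at least $g$, so the amplitude is at most $v+1$. This is at most $i$, because $j\ge g$ implies $u=q-1\ge1$.

\emph{Case 2: $u\le q-2$, and either $j\le g-1$ or $u\ge1$.} Then $n+u\le k$, and we use the first inequality of \eqref{eq:dI}. If $j\le g-1$, all light blocks are good by Lemma \ref{lem:numerics}(i). So the amplitude in \eqref{eq:goal2} is at most $v\le i$. If $j\ge g$, all light blocks of size at most $g-2$ are good by \eqref{eq:nt} and Lemma \ref{lem:numerics}(iii). There are at most two larger blocks. So the amplitude is at most $v+2$, which is less than $i$ as $u\ge1$.

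\emph{Case 3: $u=0$ and $j\ge g$.} In this case, a block of size at least $g$ could raise the amplitude in \eqref{eq:goal2} by one. We therefore prove \eqref{eq:goal} directly, using the support of $\cG_\beta$.

By Pieri's rule, $N_L\otimes\IS_\alpha T$ is a direct summand of
\[
N_L\otimes\wedge^\ell T\otimes\IS_{\alpha^-}T\cong S_{L\otimes\omega^{-1}}\otimes\wedge^{j-\ell}\Omega\otimes\IS_{\alpha^-}T\,.
\]
We apply \eqref{eq:wedge} to $\wedge^{j-\ell}\Omega$, filter $\pi^*\IS_{\alpha^-}T$ by weights, and apply Lemma \ref{lem:filter}. This reduces \eqref{eq:goal} to the bound $\amp(\cB\otimes\pi^*\cG_\beta)\le q-1+v$, where $\cB=\boxtimes_{I\in P}B_I$ is a line bundle on a polydiagonal $C^P$ with
\begin{equation}\label{eq:BI}
\deg B_I\ge|I|\bigl(d-2g+2-(n-1)(|I|+1)(g-1)\bigr)\qquad\text{for all light $I\in P$.}
\end{equation}
Let $P'\subset P$ be the set of light blocks of size at most $g-1$, and consider the projection $f\colon C^P\to C^{P\setminus P'}$. The support of $\cG_\beta$ consists of special divisors. A point which has multiplicity at least $g$ in a special divisor is one of the finitely many Weierstrass points. Hence the image under $f$ of the support of $\cB\otimes\pi^*\cG_\beta$ has dimension at most $v$. By \eqref{eq:Leray} and Lemma \ref{lem:G}(ii), it remains to show that, for all $h$, the bundle $\cB\otimes\pi^*\wedge^h\Omega$ has no higher cohomology on any fibre $C^{P'}$ of $f$.

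We write $\wedge^h\Omega\cong N_\omega\otimes\wedge^{j-h}T$, where $N_\omega\equiv\theta-(t+1)x$. The bundle $\pi^*\wedge^{j-h}T$ is filtered by line bundles $T^\varepsilon$ with $\varepsilon\in\{0,1\}^j$. The restriction of $T^\varepsilon$ to $C^{P'}$ has the form required in Lemma \ref{lem:filter}. Indeed, a diagonal within a block of $P'$ restricts to $\omega^{-1}$ on that factor, and a diagonal between two blocks of $P'$ restricts to a diagonal. Each of the remaining diagonals restricts either trivially or to a fibre of a projection. So we can apply Lemma \ref{lem:filter} a second time, now on $C^{P'}$. We get line bundles of class $\theta+\sum d_Jx_J$ on faces, where every $J\subset[j]$ is a union of blocks of $P'$. For $s=|J|$, the total loss of degree caused by $T^\varepsilon$ is at most $s(s+1)(g-1)$, as in \eqref{eq:cost}. Together with \eqref{eq:BI}, this gives
\[
d_J\ge s\Bigl(d-2g+1-t-(n-1)\min\{s+1,g\}(g-1)-(s+1)(g-1)\Bigr)\,.
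\]
For $s\le g-1$, the right side is $\varphi(s,n,t)$. Then $J$ is good by \eqref{eq:nt} and Lemma \ref{lem:numerics}(ii). For $g\le s\le g+t$, the inequalities $d\ge d_0$ and \eqref{eq:nt} give
\[
d_J\ge s\bigl((g-1)(tg-t-1)+2-t\bigr)\,.
\]
If $t\ge1$, then $g\ge3$ and $d_J\ge3st>2g-2$, so $J$ is good. If $t=0$, then $J=[j]$, and the face is the small diagonal of $C^g$. In this case, our line bundle has degree at least $g^3+g(3-g)>2g-2$, so it is non-special. On all other faces, Lemma \ref{lem:good} gives the required vanishing.
\end{proof}

\section{The case of an arbitrary curve}\label{sect:arbitrary}

In this section, let $0\le p\le g-1$, $0\le q\le m$, and $j=p+q$.

\subsection{Vanishing}

\begin{prop}\label{prop:vanish}
Let $p<\gamma^q$, and assume that condition (a) or (b) of Proposition \ref{prop:main} holds. Then $K_{e-p,2m-q}(\Sigma_k)=0$.
\end{prop}

\begin{proof}
We have $q\ge1$, and $C$ carries no $g^q_j$. So $\ev$ has rank at least $p+1$ at every point of $C^{(j)}$. If $p=g-1$, then $Y$ is empty, and $\cC\simeq0$ by Lemma \ref{lem:G}(i). If $p\le g-2$, then $\cF_\bullet\to\reg_Y$ is a quasi-isomorphism, hence $\cC\cong\cT_{p,q}$. The assertion follows from Propositions \ref{prop:hyper} and \ref{prop:main}.
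\end{proof}

\subsection{Non-vanishing}

\begin{prop}\label{prop:nonvanish}
Let $p\ge\gamma^q$. Assume that $d\ge(m+1-q)(2g-2)+2p+q$ if $q\ge1$, and that $d\ge(m+1)(2g-2)$ if $q=0$. Then $K_{e-p,2m-q}(\Sigma_k)\neq0$.
\end{prop}

\begin{proof}
There is a reduced divisor $\xi$ of degree $j$ with $\dim|\xi|=q$. For $q=0$, we take a general one. For $q\ge1$, a $g^q_{q+\gamma^q}$ is complete and base point free by minimality, and we add $p-\gamma^q$ general points to a reduced member. Since $h^0(\omega(-\xi))=g-p>0$, we have $q\le g-1$. Write $\xi=\xi_1+\xi_2$, where $\xi_1$ consists of $p$ points which impose independent conditions on $W$.

Set $c=m-q$. By Proposition \ref{prop:hyper}, it suffices to find a cocycle in $\Sym^cW\otimes H^0(N_L\otimes\wedge^q\Omega)$ whose value at $\xi$ is not a coboundary in the fibre of $N_L\otimes\cC$.

Choose $0\neq w_0\in H^0(\omega(-\xi))$, and choose $w_1,\dots,w_p\in W$ which restrict to a basis of $H^0(\omega_{\mid\xi_1})$. We consider
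\[
w:=\sum_{i=0}^p(-1)^iw_i\otimes\bigl(\ev(w_0)\wedge\dots\wedge\widehat{\ev(w_i)}\wedge\dots\wedge\ev(w_p)\bigr)\in W\otimes H^0(C^{(p)},N_\omega)\,.
\]
By Cramer's rule, the value of $w$ at any $\eta_1\in C^{(p)}$ is a form vanishing on $\eta_1$. The value at $\xi_1$ is a non-zero multiple of $w_0$. Let $\sigma\colon C^{(p)}\times C^{(q)}\to C^{(j)}$ be the addition map. We claim that there is a section
\[
f\in H^0\bigl(\sigma^*N_L\otimes(N_\omega^{-c}\boxtimes N_\omega)\bigr)
\]
which is non-zero at $(\xi_1,\xi_2)$ and vanishes at all other points of $\sigma^{-1}(\xi)$.

Given $f$, the isomorphism \eqref{eq:wedge} turns $w^cf$ into an element of $\Sym^cW\otimes H^0(N_L\otimes\wedge^q\Omega)$. Its value at a reduced divisor $\eta$ is a sum, over all decompositions $\eta=\eta_1+\eta_2$, of multiples of $w(\eta_1)^c\otimes\epsilon_{\eta_2}$. Here, $\epsilon_{\eta_2}$ generates $\wedge^qH^0(\omega_{\mid\eta_2})$. As $\ev(w(\eta_1))\wedge\epsilon_{\eta_2}=0$, we have a cocycle. Its value at $\xi$ is a non-zero multiple of $w_0^c\otimes\epsilon_{\xi_2}$. This is not a coboundary, because $H^0(\omega_{\mid\xi_2})$ is a complement of $\ev(W)$ in $H^0(\omega_{\mid\xi})$.

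It remains to construct $f$. Note first the following. If $B$ is a line bundle for which $H^0(B)\to H^0(B_{\mid\xi_1})$ is surjective, then $S_B$ and $N_B$ have sections not vanishing at $\xi_1$. Multiplying by powers of the equation of $2\delta$, we get such a section of $S_B(l\delta)$ for every $l\ge-1$.

If $q=0$, the line bundle in question is $S_B(k\delta)$ for $B=L\otimes\omega^{-m}$. As $h^0(B)\ge g-1\ge p$ and $\xi_1$ is general, we are done. If $q\ge1$, let $A$ be a general line bundle of degree $g-1+j$. Then the line bundle in question is
\[
\sigma^*N_A\otimes\bigl(S_{B_1}(c\delta)\boxtimes N_{B_2}\bigr)\quad,\quad B_1=L\otimes A^{-1}\otimes\omega^{-c}\,,\quad B_2=L\otimes A^{-1}\otimes\omega\,.
\]
By the assumption on $d$, each of $A(-\xi)$, $B_1(-\xi_1)$, and $B_2(-\xi)$ is a general line bundle of degree at least $g-1$, hence non-special. So $N_A$ and $S_{B_1}(c\delta)$ have sections not vanishing at $\xi$ and $\xi_1$, respectively. Furthermore, there is an element of $\wedge^qH^0(B_2(-\xi_1))\subset H^0(N_{B_2})$ not vanishing at $\xi_2$. It vanishes at every divisor which meets $\xi_1$. We take $f$ to be the product of these three sections.
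\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
Lemma \ref{lem:numerics}(i) for $(s,w,t)=(1,k,0)$ shows that $d_0>(m+1)(2g-2)$. So the degree assumption of Proposition \ref{prop:nonvanish} holds for all $p$ and $q$. The vanishing is Proposition \ref{prop:vanish} with condition (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strand}]
By Theorem \ref{thm:ENP}, we only need to consider $i=e-p$ with $0\le p\le g-1$. We have $q=m$ and $n=1$. For $p<\gamma^{m}$, condition (a) holds as soon as $d\ge(2g-1)\gamma^m+3g+k-2$. For $p\ge\gamma^m$, Proposition \ref{prop:nonvanish} applies as soon as $d\ge4g+k-3$. Both inequalities follow from our assumption, since $\gamma^m\ge1$.
\end{proof}

\section{The case of a Petri general curve}\label{sect:petri}

In this section, let $C$ be Petri general. This means that the multiplication $H^0(A)\otimes H^0(\omega\otimes A^{-1})\to W$ is injective for every line bundle $A$. We write $\cH^q$ for the cohomology sheaves of $\cC$, and $\tau^{\le q}\cC$ for its canonical truncations.

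\begin{lemma}\label{lem:generic}
Let $0\le p\le g-1$, $0\le q\le m$, and $j=p+q$.
\begin{enumerate}
\item The series $\Phi_{p,q}$ is a polynomial, and the class of $\cH^q$ in the Grothendieck group of $C^{(j)}$ is $N_\omega\otimes\Phi_{p,q}(T)$.
\item If $p\le g-2$ and $q\ge1$, then $\tau^{\le q-1}\cC\cong\cT_{p,q}$. Otherwise, $\tau^{\le q-1}\cC\simeq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E=\IC^j$. The map $\ev$ defines a $\GL(W)\times\GL(E)$-equivariant morphism from the bundle of frames of $W\otimes\reg$ and $\Omega$ to the space of matrices $\Hom(W,E)$. It is smooth over $\xi\in C^{(j)}$ if and only if it is transverse to the orbit of $\ev_\xi$. This means that the corresponding degeneracy locus of $\ev$ is smooth of the expected dimension at $\xi$, which follows from the Petri condition by \cite[Ch.\ IV, Lem.\ 1.6]{ACGH}. All constructions of Section \ref{subsect:subst} are equivariant and commute with flat base change. Hence we can compute on $\Hom(W,E)$.

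There, $Y$ is the total space of $\cQ^\vee\otimes E$ over $\IP$. By Lemma \ref{lem:G}(i), whose proof applies unchanged, and the Cauchy decomposition, the cohomology of $\cC$ is
\[
\bigoplus_\lambda\det E\otimes\IS_\lambda E^\vee\otimes H^*\bigl(\IP,\IS_\lambda\cQ(j-g-m)\bigr)[g-1-j]\,.
\]
We apply \eqref{eq:Bott} with $c=m-j=n-p-1$. The summand of $\lambda$ either vanishes or sits in degree $j-\#\{a\mid\lambda_a-a>c\}$. It is non-zero in degree $q$ if and only if $\lambda$ has exactly $p$ parts of size at least $n$, and then its last factor is $\IS_{\lambda^+}W$. Thus $\Phi_{p,q}$ is $\prod(1-z_a)^g$ times the $\GL(E^\vee)$-character of the finitely generated module $\cH^q\otimes\det E^\vee$. In other words, it is the alternating sum of the characters of the generators in a finite equivariant free resolution. This proves (i).

The summands with $\lambda_{p+1}\ge n$ contribute only in degrees at most $q-1$, and the others only in degrees at least $q$. If $p=g-1$ or $q=0$, there are no summands of the first kind. Otherwise, they are those of the ideal sheaf $I_{(p+1)\times n}\subset\reg_Y$. So the triangle induced by $0\to I_{(p+1)\times n}\to\reg_Y\to\reg_Y/I_{(p+1)\times n}\to0$ is the truncation triangle of $\cC$. On the space of matrices, $\cF_\bullet$ is a resolution of $I_{(p+1)\times n}$. This proves (ii).
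\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:betti}]
Fix $j\le m+g-1$. We claim that $\amp(N_L\otimes\tau^{\le q}\cC)\le q$ for all $q$. For $q<\min\{m,j\}$, this follows from Lemma \ref{lem:generic}(ii) and Proposition \ref{prop:main}. For the remaining $q$, the truncation is all of $\cC$. So it is enough to see that the bundles $N_L\otimes\wedge^h\Omega$ have no higher cohomology. This follows from \eqref{eq:wedge} and Lemma \ref{lem:good}, because
\[
d-g+1-j\ge k(g^2-g-1)+2>2g-2\,.
\]
Now, the triangles $\tau^{\le q-1}\cC\to\tau^{\le q}\cC\to\cH^q[-q]$ show that none of the sheaves $N_L\otimes\cH^q$ has higher cohomology. Hence
\[
\dim\IH^q(N_L\otimes\cC)=h^0(N_L\otimes\cH^q)=\chi(N_L\otimes\cH^q)\,.
\]
The formula follows from Proposition \ref{prop:hyper} and Lemma \ref{lem:generic}(i). For the last assertion, we apply Hirzebruch--Riemann--Roch, using \eqref{eq:class} and the standard formulae
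\[
\operatorname{ch}(T)=g-1+(j-g+1-\theta)\exp(x)\quad,\quad x^{j-i}\theta^i=g(g-1)\cdots(g-i+1)\,;
\]
see \cite[Ch.\ VII \& VIII]{ACGH}.
\end{proof}

\begin{remark}\label{rem:RR}
For $j=g-1$, we have $\cH^0\cong N_\omega^{-m}$; see the next section. Then Riemann--Roch shows that the first entry of the last row, $\dim K_{e-g+1,2k+2}(\Sigma_k)$, is the coefficient of $z^{g-1}$ in
\[
(1+z)^{d-2g+1}(1-kz)^g\,.
\]
For $g=2$, this agrees with \cite[Thm.\ 1.1]{Li}. Setting $k=0$ gives the number found in \cite[Thm.\ 1.2]{LLP} for non-hyperelliptic curves of degree at least $4g-3$.

The columns $1\le i\le e-g$, which are not covered by Theorem \ref{thm:betti}, are the same for all curves. Indeed, by Theorem \ref{thm:ENP}(i) and Proposition \ref{prop:hyper}, we have $\dim K_{i,k+1}(\Sigma_k)=(-1)^m\chi(C^{(e-i+m)},N_L\otimes\cC)$.
\end{remark}

\section{Line bundles of smaller degree}\label{sect:sharp}

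Both parts of Theorem \ref{thm:sharp} come from the negativity of $\cH^0(\cC)$ along the small diagonal.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
Let $j=g-1$ and $d=d_0-1$. Note that $d\ge2g+2k+1$. As $C$ is not hyperelliptic, Martens' theorem \cite[Ch.\ IV, Thm.\ 5.1]{ACGH} shows that $\ev$ is surjective outside a subset of codimension at least two. On that open set, its kernel is $N_\omega^{-1}$. Since $\cH^0(\cC)$ is reflexive, it is isomorphic to $N_\omega^{-m}$. So Proposition \ref{prop:hyper} gives
\[
K_{e-g+1,2m}(\Sigma_k)^\vee\cong H^0(\cL)\quad,\quad\cL:=N_L\otimes N_\omega^{-m}\,.
\]
We apply Lemma \ref{lem:filter} to $\pi^*\cL\cong(L\otimes\omega^{-m})^{\boxtimes j}(k\sum\Delta_{ab})$. A block of size $s$ carries a line bundle of degree at least
\[
s\bigl(k(g-1)(g-1-s)+2\bigr)\,.
\]
For $s\le g-2$, this is larger than $2g-2$, unless $(g,k,s)=(3,1,1)$. In that case, the line bundle is $L\otimes\omega^{-2}$, and we exclude $L\cong\omega^3$ to make it non-special. Then only the quotients supported on the small diagonal $D\cong C$ can have higher cohomology. In particular, $H^i(\cL)=0$ for $i\ge2$.

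The line bundle $\pi^*\cL_{\mid D}$ has degree $2g-2$, and it is the tensor product of $L^{g-1}$ with a power of $\omega$. Every quotient supported on $D$ is either isomorphic to it or of larger degree. For general $L$, it follows that $H^1(\cL)=0$, hence $h^0(\cL)=\chi(\cL)$.

On the other hand, there are $(g-1)^{2g}>1$ line bundles $L$ with $\pi^*\cL_{\mid D}\cong\omega$. Choose one which is not excluded. By the last part of Lemma \ref{lem:filter}, the kernel of $\pi^*\cL\to\pi^*\cL_{\mid D}$ has no $H^2$. So $H^1(\pi^*\cL)\to H^1(\pi^*\cL_{\mid D})\cong\IC$ is surjective. This map is $\sym_j$-equivariant, and the action on the target is trivial. Taking invariants gives $H^1(\cL)\neq0$, hence $h^0(\cL)>\chi(\cL)$. This proves the first assertion.

If $g=3$, then $\ev$ is surjective on all of $C^{(2)}$, so $N_L\otimes\cC\simeq\cL$. For the line bundle $L$ just chosen, we get $K_{e-1,2m-1}(\Sigma_k)\cong H^1(\cL)^\vee\neq0$, although $\gamma^1=2$.
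\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
Let $j=\lfloor(g+1)/2\rfloor$, so that $C$ has gonality $j+1$. We can assume that $m\ge j$, as the assertion is trivial otherwise. On $C^{(j)}$, the map $\ev$ is surjective. Its kernel $M$ has rank $g-j$ and determinant $N_\omega^{-1}$, and $\cC\simeq\Sym^mM$. For $1\le q\le j$, we have $j-q<\gamma^q$. So \eqref{eq:shape} and Proposition \ref{prop:hyper} show that $N_L\otimes\Sym^mM$ has no higher cohomology whenever $\deg L\ge d_1$.

For a line bundle $A$ of degree $2g$, the line bundle $S_A$ is ample and globally generated. If $\deg L=d_1+2gj$, then $N_L\otimes\Sym^mM$ is $0$-regular with respect to $S_A$, hence globally generated; see \cite[Thm.\ 1.8.5]{Laz}. In particular, its slope on the small diagonal is non-negative. There, $N_B$ has degree $j\deg B+j(j-1)(g-1)$. After division by $j$, we get
\[
d_1+2gj+(j-1)(g-1)\ge m\,\frac{(j+1)(g-1)}{g-j}\ge mg\,.
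\]
Since $2gj+(j-1)(g-1)\le2g^2$, the assertion follows.
\end{proof}

\end{document}
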